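\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qand}{\quad \textrm{and} \quad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Twisted patterns via approximate progressions of matrices}
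\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Multiple recurrence, equidistribution, stationary measures}
\subjclass[2020]{Primary: 37A44; Secondary: 11B30, 60B15}

\begin{abstract}
Let $\Gamma < \GL_N(\bZ)$ be infinite, finitely generated and strongly irreducible, and let $\Psi$ be a $\Gamma$-invariant function on $\bZ^N$. We give a short, self-contained proof of the twisted pattern theorem of Bj\"orklund and Bulinski: if $E \subset \bZ^N$ has positive upper Banach density and $m \geq 1$, then there is an integer $k \geq 1$ such that each $m$-element set $F \subset \bZ^N$ satisfies
\[
\Psi(kF) \subset \Psi(E-b) \quad \textrm{for some $b \in E$}.
\]
The original proof rests on the equidistribution theorem of Benoist and Quint for random walks on tori. We prove that theorem directly, by an entropy count, the Cauchy--Schwarz inequality and the summation of a geometric series. The key observation is that $\Gamma$, viewed as a set of matrices, contains arbitrarily long approximate arithmetic progressions.
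\end{abstract}

\maketitle

\section{Introduction}

The \emph{upper Banach density} $d^*(E)$ of a set $E \subset \bZ^N$ is the largest limit of its relative densities along sequences of cubes whose sides tend to infinity. The model for the results below is the multidimensional Szemer\'edi theorem of Furstenberg and Katznelson.

\begin{theorem}[\cite{FK}]
If $d^*(E) > 0$ and $F \subset \bZ^N$ is finite, then $kF \subset E - b$ for some integer $k \geq 1$ and some $b \in E$.
\end{theorem}

Here $k$ depends on $F$. Building on work of Bj\"orklund and Fish \cite{BjFish}, Bj\"orklund and Bulinski \cite{BB} showed that a single $k$ serves all sets $F$ of a given size, provided that the points of $kF$ may be moved individually by a large group of matrices. The purpose of this paper is to give an elementary proof of their theorem.

\subsection{Invariant patterns}

A group $\Gamma < \GL_N(\bZ)$ is \emph{strongly irreducible} if each of its finite index subgroups acts irreducibly on $\bR^N$. Bohr sets are defined in Section \ref{sec:bohr}.

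\begin{theorem}
\label{general}
Let $\Gamma < \GL_N(\bZ)$ be infinite, finitely generated and strongly irreducible, and let $\Psi$ be a $\Gamma$-invariant map from $\bZ^N$ to a set $Y$. Given $E \subset \bZ^N$ with $d^*(E) > 0$ and $m \geq 1$, there is an integer $k \geq 1$ such that every $F \subset \bZ^N$ with $|F| = m$ satisfies
\[
\Psi(kF) \subset \Psi(E-b) \quad \textrm{for some $b \in E$}.
\]
For an aperiodic Bohr set $E$ one may take $k = 1$, and for an aperiodic Bohr$_o$-set $E$ one has $\Psi(E) = \Psi(\bZ^N)$.
\end{theorem}

In \cite[Theorem 1.10]{BB}, the group $\Gamma$ is assumed to be non-trivial, finitely generated and strongly irreducible, with a Zariski closure which is Zariski connected, semisimple and without compact factors. Such a group is infinite, so Theorem \ref{general} contains that result.

The proof in \cite{BB} is a reduction to an equidistribution theorem of Benoist and Quint \cite{BQ1,BQ3}, which is proved by their exponential drift method. The same input is supplied by Bourgain, Furman, Lindenstrauss and Mozes \cite{BFLM} when $\Gamma$ contains a proximal element, and by He and de Saxc\'e \cite{HS} without this assumption; both papers depend on discretized sum-product theory. Bulinski and Fish \cite{BF} found an elementary proof, based on Weyl's theorem, for groups generated by unipotents. As they point out, it does not apply to groups such as the integral special orthogonal group of $x^2+y^2-3z^2$, which has no non-trivial unipotents. More recently, Cullman and Skinner \cite{CS} proved a related recurrence theorem for the full group $\SL_N(\bZ)$ without random walks.

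The proof given here covers every $\Gamma$ in Theorem \ref{general}. Its prerequisites are the spectral theorem, the Krein--Milman theorem, the basic properties of Shannon entropy, and the fact that a connected algebraic group is irreducible.

\subsection{Twisted multiple recurrence}

By a \emph{$\bZ^N$-space} we mean a standard probability space $(X,\nu)$ with a measure preserving action of $\bZ^N$. It has \emph{trivial rational spectrum} if no non-trivial character of finite order is an eigenvalue of $\bZ^N$ on $L^2(X,\nu)$. The next result contains \cite[Theorem 1.12]{BB}.

\begin{theorem}
\label{main}
Let $\Gamma$ be as in Theorem \ref{general}, and let $B$ be a measurable subset of a $\bZ^N$-space $(X,\nu)$. Given $\eps > 0$ and $m \geq 1$, there is an integer $k \geq 1$ such that for all $a_1,\ldots,a_m \in k\bZ^N$,
\[
\nu\Big( \bigcap_{j=1}^m (\gamma_j a_j) \cdot B \Big) \geq \nu(B)^m - \eps
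\quad \textrm{for some $\gamma_1,\ldots,\gamma_m \in \Gamma$}.
\]
When the rational spectrum is trivial, this holds with $k = 1$.
\end{theorem}

\subsection{Proof of Theorem \ref{general} using Theorem \ref{main}}
\label{sub:corr}

We use Furstenberg's correspondence \cite{Fur77}, as in \cite{BB}. Let $\bZ^N$ act on the compact space $X$ of all subsets of $\bZ^N$ by $a \cdot A = A + a$, and consider the clopen set $B = \{A : 0 \in A\}$. Average the point masses at $E - b$ over $b$ in a sequence of cubes realizing $d^*(E)$, and let $\nu$ be a weak-$*$ limit point. Then $\nu$ is invariant and $\nu(B) = d^*(E)$.

Take $k$ from Theorem \ref{main}, with $m+1$ in place of $m$ and $\eps = \nu(B)^{m+1}/2$. Write $kF = \{a_1,\ldots,a_m\}$ and $a_0 = 0$. For suitable $\gamma_j \in \Gamma$, the clopen set $\bigcap_{j=0}^m (\gamma_j a_j) \cdot B$ has positive measure, so some translate $E - b$ belongs to it. This means that
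\begin{equation}
\label{pattern}
\{0, \gamma_1 a_1, \ldots, \gamma_m a_m\} \subset E - b.
\end{equation}
Hence $b \in E$ and $\Psi(kF) \subset \Psi(E-b)$. The two assertions about Bohr sets are deduced in Section \ref{sec:bohr}. \qed

\subsection{Equidistribution on tori}

Let $\bT^N = \bR^N/\bZ^N$. A point of $\bT^N$ is \emph{rational} if it has finite order, and \emph{irrational} otherwise. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $e(t) = \exp(2\pi i t)$. A \emph{measure on $\Gamma$} always means a finitely supported probability measure. For such a measure $\mu$ and a finite measure $\rho$ on $\bT^N$, we put
\[
\mu * \rho = \sum_{g \in \Gamma} \mu(g)\, g\rho, \qquad
\mu_n = \frac1n \sum_{j=1}^n \mu^{*j}, \qquad
\widehat{\rho}(a) = \int e(\langle a,x \rangle)\, d\rho(x),
\]
where $g\rho$ is the image of $\rho$ under $g$, and $a \in \bZ^N$.

\begin{definition}
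We call $\Gamma < \GL_N(\bZ)$ \emph{admissible} if it is infinite, finitely generated and strongly irreducible, and its Zariski closure in $\GL_N(\bR)$ is Zariski connected. A measure $\mu$ on $\Gamma$ is \emph{expanding} if its support generates $\Gamma$ as a semigroup and there are $l \geq 1$ and $c_o > 0$ such that
\begin{equation}
\label{expanding}
\int \log |gw| \, d\mu^{*l}(g) \geq c_o \quad \textrm{for all unit vectors $w \in \bR^N$}.
\end{equation}
\end{definition}

\begin{theorem}
\label{equi}
Every admissible group carries an expanding measure. If $\mu$ is such a measure and $x \in \bT^N$ is irrational, then $\mu_n * \delta_x$ converges weak-$*$ to the Haar probability measure.
\end{theorem}

The convergence is the theorem of Benoist and Quint mentioned above, and it is where the difficulty of Theorem \ref{general} lies. We prove Theorem \ref{equi} in full in Sections \ref{sec:ap} and \ref{sec:proof}, along the following lines. A non-atomic stationary measure $\nu$ has positive dimension. Consequently, on average over the scales, a definite proportion of its mass is well spread out within small cubes. Averaging over an approximate arithmetic progression in $\Gamma$ makes the Fourier coefficients of this part of $\nu$ small at all frequencies of the matching size. It follows that a definite proportion of $\nu$ is Haar measure.

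\begin{remark}
Several of the ingredients are borrowed. Lemma \ref{drift} is the contraction argument of Eskin and Margulis \cite{EM}, which Benoist and Quint also use to keep random walks away from the diagonal and from finite orbits. The Cauchy--Schwarz estimate in Proposition \ref{rigidity} follows the method of Host \cite{Host}, in a form close to that of Hochman \cite[Section 4]{Hochman}. Selecting scales by entropy so as to find a Haar component is the strategy of Bourgain, Lindenstrauss, Michel and Venkatesh \cite{BLMV} for the Rudolph--Johnson theorem; see also \cite{BJ}. General position arguments and limit matrices of minimal rank are standard in the study of random matrix products \cite{BL,BQbook}.

To our knowledge, what is new is Proposition \ref{ap}, a matrix counterpart of Furstenberg's lemma on non-lacunary semigroups of integers \cite{Fur67}, together with its use to carry these commutative methods over to stationary measures. Our argument gives neither the rates of \cite{BFLM,HS} nor the results of \cite{BQ1,BQ3} on other homogeneous spaces.
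\end{remark}

\subsection{Proof of Theorem \ref{main} using Theorem \ref{equi}}
\label{sub:spectral}

This is the spectral argument of \cite{BB}. After intersecting $\Gamma$ with the identity component of its Zariski closure, which amounts to passing to a finite index subgroup, we may assume that $\Gamma$ is admissible. The transposed group $\Gamma^t$ is then admissible too; let $\mu$ be an expanding measure on it. Put $f = 1_B$ and
\[
f_{n,a} = \int 1_{(g^t a) \cdot B} \, d\mu_n(g), \qquad
\varphi_{n,a}(x) = \int e(\langle g^t a, x \rangle)\, d\mu_n(g).
\]
By Theorem \ref{equi}, $\varphi_{n,a}(x) \to 0$ whenever $a \neq 0$ and $x$ is irrational.

Let $\sigma$ be the spectral measure of $f$ on $\bT^N$. Choose $k$ such that
\[
\sigma\big(\{ x \textrm{ rational} : kx \neq 0 \}\big) < (\eps/m)^2.
\]
Any large factorial will do, and so will $k=1$ if the rational spectrum is trivial. Let $\bar f$ be the conditional expectation of $f$ with respect to the $k\bZ^N$-invariant sets. It is the spectral projection of $f$ to $\{x : kx = 0\}$, and $\varphi_{n,a} = 1$ on this set if $a \in k\bZ^N$. By dominated convergence, for each $a \in k\bZ^N \setminus \{0\}$ and all large $n$,
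\[
\| f_{n,a} - \bar f \|_{L^2}^2 = \int_{\{kx \neq 0\}} |\varphi_{n,a}|^2 \, d\sigma < (\eps/m)^2.
\]
Let $a_1,\ldots,a_m \in k\bZ^N$, and let $s$ be the number of indices with $a_j = 0$. Since $f_{n,0} = f$, and $f_{n,a}$ and $\bar f$ take values in $[0,1]$, we get for large $n$
\[
\int \prod_{j=1}^m f_{n,a_j} \, d\nu
\geq \int f^s \bar f^{\,m-s} \, d\nu - \eps
\geq \int \bar f^{\,m} \, d\nu - \eps
\geq \nu(B)^m - \eps.
\]
The last two steps are the conditional and the ordinary Jensen inequality. The left-hand side is an average of the numbers $\nu(\bigcap_j (\gamma_j a_j) \cdot B)$ with $\gamma_j \in \Gamma$, so one of these is at least $\nu(B)^m - \eps$. \qed

\section{Approximate arithmetic progressions}
\label{sec:ap}

In this section and the next, $\Gamma$ is admissible. In particular $N \geq 2$, the group $\Gamma$ is unbounded, and its elements have determinant $\pm 1$ and norm at least $1$.

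\subsection{General position}

\begin{lemma}
\label{avoid}
\textup{(i)} If $A, B \in \Mat_N(\bR)$ are non-zero, then $AhB \neq 0$ for some $h \in \Gamma$.

\textup{(ii)} Given finitely many linear maps on $\Mat_N(\bR)$, none of which vanishes identically on $\Gamma$, there is $h \in \Gamma$ at which none of them vanishes.
\end{lemma}

\begin{proof}
The $\Gamma$-translates of the image of $B$ span $\bR^N$, which gives (i). The Zariski closure of $\Gamma$ is a connected algebraic group, so it is not a finite union of proper Zariski closed subsets. This gives (ii).
\end{proof}

\begin{lemma}
\label{generic}
For every $\eps > 0$ there are a measure $\lambda$ on $\Gamma$ and $\eta \in (0,1)$ such that $\|h\| \leq 1/\eta$ on the support of $\lambda$, and the following holds. For all $u,w \in \bR^N$ and $D \in \Mat_N(\bR)$, each of the inequalities
\[
|\langle u, hw \rangle| \geq \eta |u| |w|, \qquad
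|Dhw| \geq \eta \|D\| |w|, \qquad
|(hD)^t u| \geq \eta \|D\| |u|
\]
fails only on a set of $h$ of $\lambda$-measure at most $\eps$.
\end{lemma}

\begin{proof}
Let $d$ be the dimension of the linear span of $\Gamma$, and let $n \geq \max(d,d/\eps)$. By Lemma \ref{avoid}(ii), we can choose $h_1,\ldots,h_n \in \Gamma$ successively, each outside all subspaces spanned by fewer than $d$ of its predecessors. Any $d$ of them then form a basis of the span of $\Gamma$. For unit vectors $u,w$, the functional $h \mapsto \langle u,hw \rangle$ is non-zero on this span by irreducibility. Hence the continuous function
\[
(u,w) \mapsto \min_{|J| = d} \, \max_{j \in J} |\langle u, h_j w \rangle|,
\]
where $J \subset \{1,\ldots,n\}$, is positive on pairs of unit vectors. By compactness it is at least $\eta$, if $\eta$ is small enough. Thus the first inequality fails for fewer than $d$ of the $h_j$, and we take $\lambda = \frac1n \sum_j \delta_{h_j}$.

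For the second inequality, apply the first with $u = D^t v$, where $v$ is a unit vector with $|D^t v| = \|D\|$. For the third, apply it with $w = Dv$, where $v$ is a unit vector with $|Dv| = \|D\|$.
\end{proof}

\subsection{Construction of the progressions}

Let $S$ be the closure of $\bR_{>0}\Gamma$ in $\Mat_N(\bR)$. It is a semigroup, stable under multiplication by positive scalars.

\begin{lemma}
\label{projection}
There is a projection $P \in S$, different from $0$ and $I$, such that $H = PSP \setminus \{0\}$ is a group with identity element $P$.
\end{lemma}

\begin{proof}
Let $p \in S$ be a non-zero element of minimal rank $d$. We have $d < N$, since any limit of $g/\|g\|$ with $g \in \Gamma$ and $\|g\| \to \infty$ is singular. By Lemma \ref{avoid}(i), we may replace $p$ by some $hp$ and assume that $p^2 \neq 0$. Then $p^2$ has rank $d$, so $\bR^N = V \oplus W$, where $V$ is the image and $W$ the kernel of $p$.

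Let $H$ be the set of non-zero elements of $S$ which vanish on $W$ and have image in $V$. By minimality of $d$, restriction to $V$ identifies $H$ with a subsemigroup of $\GL(V)$. Since $H \cup \{0\}$ is a closed cone, compactness gives $c > 0$ with $|\det (q|_V)| \geq c\|q\|^d$ for all $q \in H$. Therefore $\{q \in H : |\det (q|_V)| = 1\}$ is a non-empty compact subsemigroup of $\GL(V)$, and hence a subgroup. So $H$ is a group. Its identity element is the projection $P$ onto $V$ along $W$, and $H = PSP \setminus \{0\}$.
\end{proof}

If $x$ and $y$ are distinct numbers whose ratio is very close to $1$, then the products $x^j y^{M-j}$, for $0 \leq j \leq M$, nearly form an arithmetic progression. The projection $P$ lets us imitate this in $\Gamma$.

\begin{proposition}
\label{ap}
For every integer $M \geq 1$ and $\eps > 0$ there are $s_0,\ldots,s_M \in \Gamma$ such that $D = s_1 - s_0$ is non-zero and
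\[
\| s_j - s_0 - jD \| \leq \eps \|D\| \quad \textrm{for $0 \leq j \leq M$}.
\]
\end{proposition}

\begin{proof}
Call a pair of matrices $(p,\Delta)$ \emph{tangent} if there are $x_n,y_n \in \Gamma$ and $t_n, t'_n > 0$ with
\begin{equation}
\label{tangent}
t_n x_n \to p, \qquad t_n y_n \to p, \qquad t'_n (x_n - y_n) \to \Delta.
\end{equation}
If $(p,\Delta)$ is tangent and $A,B \in S$, then $(ApB, A\Delta B)$ is tangent. Indeed, it suffices to multiply $x_n$ and $y_n$ on the left and on the right by elements of $\Gamma$ which, after scaling, tend to $A$ and $B$ respectively.

We first find a tangent pair with $p \in H$ and $\Delta \neq 0$. The image of $P$ is not $\Gamma$-invariant, so Lemma \ref{avoid} provides $h \in \Gamma$ with $hP \neq Ph$ and $PhP \neq 0$. Choose $z_n \in \Gamma$ and $c_n > 0$ with $c_n z_n \to P$, and put
\[
x_n = z_n h z_n^2 \qand y_n = z_n^2 h z_n.
\]
Both $c_n^3 x_n$ and $c_n^3 y_n$ tend to $p = PhP \in H$. The difference $x_n - y_n = z_n(hz_n - z_n h)z_n$ is non-zero for large $n$, so along a subsequence $(x_n-y_n)/\|x_n-y_n\|$ has a limit $\Delta \neq 0$.

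Next we normalize this pair. By Lemma \ref{avoid}, we can choose first $h_1$ and then $h_2$ in $\Gamma$ such that
\[
Ph_1P \neq 0, \quad Ph_1\Delta \neq 0, \qquad Ph_2P \neq 0, \quad Ph_1 \Delta h_2 P \neq 0.
\]
Then $Ph_1 p h_2 P = (Ph_1P)\,p\,(Ph_2P)$ lies in $H$; let $q$ be its inverse in $H$. Taking $A = qPh_1$ and $B = h_2P$, we obtain a tangent pair $(P,\Delta')$ with $\Delta' = P\Delta' P \neq 0$.

Finally, let $x_n,y_n,t_n,t'_n$ be as in \eqref{tangent} for the pair $(P,\Delta')$, and put $s_j = x_n^j y_n^{M-j}$. For $0 \leq j < M$,
\[
t_n^{M-1} t'_n (s_{j+1} - s_j)
= (t_n x_n)^j \, t'_n(x_n - y_n) \, (t_n y_n)^{M-1-j}
\longrightarrow \Delta'.
\]
The limit is non-zero and independent of $j$, so any large $n$ gives the result.
\end{proof}

\subsection{An exponential sum}

\begin{corollary}
\label{osc}
For every $\eps > 0$ and $R \geq 1$ there are a measure $\kappa$ on $\Gamma$ and $r \in (0,1]$ such that
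\[
\Big| \int e(\langle u, sw \rangle) \, d\kappa(s) \Big| \leq 7\eps
\]
for all $u,w \in \bR^N$ with $r/R \leq |u||w| \leq rR$.
\end{corollary}

\begin{proof}
Take $\lambda$ and $\eta$ from Lemma \ref{generic}, an integer $M \geq R^2/(\eps \eta^4)$, and then $s_j$ and $D$ from Proposition \ref{ap}. Put $r = \eta^2/(2R\|D\|)$; this is at most $1$ because $D$ is a non-zero integer matrix. Let $\kappa$ be the law of $h s_j h'$, where $h,h',j$ are independent, $h$ and $h'$ have law $\lambda$, and $j$ is uniform in $\{1,\ldots,M\}$.

Given $u,w$ as in the statement, write $\theta = \langle u, hDh'w \rangle$. Since $\eta^{-2}\|D\||u||w| \leq 1/2$, we always have
\[
|\theta| \leq \tfrac12 \qand
\big| \langle u, hs_jh'w \rangle - \langle u, hs_0h'w \rangle - j\theta \big| \leq \tfrac{\eps}{2}.
\]
Apply the second inequality of Lemma \ref{generic} to $h'$ and then the first to $h$. Outside a set of pairs $(h,h')$ of probability at most $2\eps$, we get
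\[
|\theta| \geq \eta^2 \|D\| |u||w| \geq \frac{\eta^4}{2R^2},
\]
and hence
\[
\Big| \frac1M \sum_{j=1}^M e(\langle u, hs_jh'w \rangle) \Big|
\leq \pi\eps + \Big| \frac1M \sum_{j=1}^M e(j\theta) \Big|
\leq \pi \eps + \frac{1}{2M|\theta|} \leq 5\eps. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{equi}}
\label{sec:proof}

\subsection{Expansion}

\begin{lemma}
\label{exist}
There is an expanding measure on $\Gamma$.
\end{lemma}

\begin{proof}
Take $\lambda$ and $\eta$ from Lemma \ref{generic} with $\eps = 1/(2N)$. Let $g \in \Gamma$ and $|w| = 1$. Then $|ghw| \geq \eta\|g\|$ outside a set of $h$ of measure at most $1/(2N)$. Since $|\det gh| = 1$, we also have $|ghw| \geq \|gh\|^{1-N} \geq (\|g\|/\eta)^{1-N}$ on the whole support of $\lambda$. Therefore
\[
\int \log |ghw| \, d\lambda(h) \geq \tfrac12 \log \|g\| + N \log \eta.
\]
Fix $g$ for which the right-hand side is positive. Then $\delta_g * \lambda$ satisfies \eqref{expanding} with $l = 1$. This remains true, with a smaller $c_o$, after mixing in a small multiple of the uniform measure on a finite symmetric generating set.
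\end{proof}

From now on, $\mu$ is any expanding measure on $\Gamma$. Fix an integer $q \geq 2$ with $\|g\| \leq q$ on the support of $\mu$. For the rest of the section, logarithms and entropies are taken in base $q$, and $c_o$ is rescaled accordingly. Iterating \eqref{expanding} gives
\begin{equation}
\label{growth}
\int \log \|g\| \, d\mu^{*n}(g) \geq \frac{c_o n}{l} - O(1).
\end{equation}
For $x \in \bT^N$, let $d(x)$ denote the distance from $x$ to $0$.

\begin{lemma}
\label{drift}
There are $\alpha, C > 0$ such that for all $x \in \bT^N \setminus \{0\}$ and $t > 0$,
\[
\limsup_n \mu^{*n}\big( \{ g : d(gx) \leq t \} \big) \leq C t^{2\alpha}.
\]
\end{lemma}

\begin{proof}
We have $\exp(-s) \leq 1 - s + s^2$ for $|s| \leq 1$. Together with \eqref{expanding}, this shows that for small $\alpha > 0$ there is $\beta < 1$ such that
\[
\int |gw|^{-2\alpha} \, d\mu^{*l}(g) \leq \beta |w|^{-2\alpha} \quad \textrm{for all $w \neq 0$}.
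\]
Put $V(x) = d(x)^{-2\alpha}$. For some constant $C'$,
\[
\int V(gx) \, d\mu^{*l}(g) \leq \beta V(x) + C' \quad \textrm{for all $x \neq 0$}.
\]
Indeed, near $0$ this follows from the previous inequality. Away from $0$ the left-hand side is bounded, since each of the finitely many $g$ involved is a homeomorphism fixing $0$. Iterating along each residue class of $n$ modulo $l$, we get $\limsup_n \int V(gx)\, d\mu^{*n}(g) \leq C'/(1-\beta)$. Now apply Markov's inequality.
\end{proof}

\subsection{Stationary measures}

A measure $\nu$ on $\bT^N$ is \emph{stationary} if $\mu * \nu = \nu$. Let $\cM$ be the convex set of non-atomic stationary probability measures. For $\nu \in \cM$ and a Borel set $Q$, stationarity and Cauchy--Schwarz give
\begin{align*}
\nu(Q)^2 &\leq \int (g\nu)(Q)^2 \, d\mu^{*n}(g) \\
&\leq \iint \mu^{*n}\big(\{ g : d(g(x-y)) \leq \diam Q \}\big) \, d\nu(x)\, d\nu(y).
\end{align*}
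Since $x \neq y$ almost surely, Lemma \ref{drift} and the reverse Fatou lemma yield
\begin{equation}
\label{frostman}
\nu(Q) \leq \sqrt{C} \, (\diam Q)^{\alpha}.
\end{equation}
For open balls this bound passes to weak-$*$ limits, so $\cM$ is compact.

Identify $\bT^N$ with $[0,1)^N$. For $j \geq 0$, let $\cP_j$ be its partition into half-open cubes of side $q^{-j}$, and let $\cP_j(x)$ be the cube containing $x$.

\begin{lemma}
\label{entropy}
Let $\nu \in \cM$ and $0 < \eps < 1$. There is an integer $L \geq 1$ such that the sets
\[
G_j = \big\{ x : \nu(\cP_{j+L}(x)) \leq \eps \, \nu(\cP_j(x)) \big\}
\]
satisfy
\[
\sum_{j=0}^{J-1} \nu(G_j) \geq \frac{\alpha J}{2N} - O(1) \quad \textrm{for all $J \geq 0$},
\]
where the implied constant does not depend on $J$.
\end{lemma}

\begin{proof}
Choose $L$ with $\log(2/\eps) \leq \alpha L/2$. Let $H_j$ be the entropy of $\cP_j$ with respect to $\nu$. By \eqref{frostman}, $H_j \geq \alpha j - O(1)$. For $Q \in \cP_j$, the set $Q \cap G_j$ is a union of at most $q^{NL}$ cubes of $\cP_{j+L}$, and $Q \setminus G_j$ is a union of at most $1/\eps$ of them. Conditioning on $\cP_j$ and then on membership in $G_j$, we find
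\[
H_{j+L} - H_j \leq \log 2 + NL \, \nu(G_j) + \log(1/\eps) \leq NL\, \nu(G_j) + \alpha L/2.
\]
Sum this over $0 \leq j < J$. The left-hand sides add up to
\[
\sum_{i=0}^{L-1} (H_{J+i} - H_i) \geq \alpha L J - O(1). \qedhere
\]
\end{proof}

\begin{proposition}
\label{rigidity}
The Haar probability measure is the only element of $\cM$.
\end{proposition}

\begin{proof}
By the Krein--Milman theorem, it suffices to show that every extreme point $\nu$ of $\cM$ is Haar measure. For a positive measure $\rho$,
\begin{equation}
\label{return}
\rho \leq C'\nu \ \textrm{ for some $C'$} \quad \Longrightarrow \quad \mu_n * \rho \to \rho(\bT^N)\, \nu.
\end{equation}
Indeed, any limit point is stationary and at most $C'\nu$, so it is a multiple of $\nu$ by extremality. Moreover, $\mu^{*n}(g)\, g\nu \leq \nu$ for all $n$ and $g$, and the support of $\mu$ generates $\Gamma$ as a semigroup. Hence the convolution of any measure on $\Gamma$ with $\nu$ is bounded by a multiple of $\nu$.

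Fix $0 < \eps < 1$. Take $\lambda$ and $\eta$ from Lemma \ref{generic}, take $L$ and $G_j$ from Lemma \ref{entropy}, and let $\nu_j$ be the unnormalized restriction of $\nu$ to $G_j$. Next fix $A \geq 1$, and take $\kappa$ and $r$ from Corollary \ref{osc} with
\[
R = \eta^{-1} \max\big( q^L, \, qA\sqrt{N} \big).
\]
For $g \in \Gamma$ put $j(g) = \lfloor \log (\|g\|/r) \rfloor \geq 0$, so that
\begin{equation}
\label{scale}
r \leq \|g\| \, q^{-j(g)} < qr.
\end{equation}
We shall study the measures
\[
\rho_n = \int \lambda * \delta_g * \kappa * \nu_{j(g)} \, d\mu_n(g).
\]

\smallskip
\noindent\emph{Step 1: the mass of $\rho_n$ is bounded below.}
Let $g_0 = I, g_1, g_2, \ldots$ be the random walk on $\Gamma$ with step distribution $\mu$. Then $\rho_n(\bT^N)$ is the expectation of $\frac1n \sum_{i=1}^n \nu(G_{j(g_i)})$. By the choice of $q$, we have $j(g_{i+1}) \leq j(g_i) + 1$. Thus every integer $j$ with $j(I) < j \leq j(g_n)$ occurs among $j(g_1),\ldots,j(g_n)$, and Lemma \ref{entropy} gives
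\[
\sum_{i=1}^n \nu(G_{j(g_i)}) \geq \frac{\alpha}{2N} \log \|g_n\| - O(1),
\]
where the implied constant depends neither on $n$ nor on the path. Taking expectations and using \eqref{growth}, we obtain
\[
\liminf_n \rho_n(\bT^N) \geq c := \frac{\alpha c_o}{2Nl}.
\]
Note that $c$ depends only on $\mu$.

\smallskip
\noindent\emph{Step 2: the low Fourier coefficients of $\rho_n$ are small.}
Let $a \in \bZ^N$ with $0 < |a| \leq A$. We have
\[
\widehat{\rho_n}(a) = \iint \widehat{\kappa * \nu_{j(g)}}\big( (hg)^t a \big) \, d\lambda(h) \, d\mu_n(g).
\]
Fix $g$ and write $j = j(g)$. By Lemma \ref{generic}, outside a set of $h$ of measure at most $\eps$, the frequency $b = (hg)^t a$ satisfies $\eta \|g\| \leq |b| \leq A\|g\|/\eta$. Fix such a $b$. We apply Cauchy--Schwarz, first in $s$ and then over the cubes $Q \in \cP_j$ of positive $\nu$-measure:
\begin{align*}
\big| \widehat{\kappa * \nu_j}(b) \big|^2
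&\leq \int \sum_{Q} \frac{1}{\nu(Q)} \Big| \int_Q e(\langle b, sx \rangle) \, d\nu_j(x) \Big|^2 d\kappa(s) \\
&= \sum_Q \frac{1}{\nu(Q)} \iint_{Q \times Q} \Big( \int e(\langle b, s(x-y) \rangle) \, d\kappa(s) \Big) d\nu_j(x) \, d\nu_j(y).
\end{align*}
Here $x-y$ is computed in $\bR^N$, so $|x-y| \leq \sqrt{N} q^{-j}$.

If $|x-y| \geq q^{-j-L}$, then \eqref{scale} and the choice of $R$ give $r/R \leq |b||x-y| \leq rR$. The inner integral then has modulus at most $7\eps$, by Corollary \ref{osc}. On the other hand, for fixed $x \in Q$, the points $y \in Q$ with $|x-y| < q^{-j-L}$ lie in at most $3^N$ cubes of $\cP_{j+L}$ contained in $Q$. Each of these has $\nu_j$-measure at most $\eps\nu(Q)$, by the definition of $G_j$. So the term indexed by $Q$ is at most $(7+3^N)\eps\,\nu(Q)$. Summing over $Q$ and allowing for the exceptional $h$, we conclude that
\[
|\widehat{\rho_n}(a)| \leq \eps' := \eps + \sqrt{(7+3^N)\eps} \quad \textrm{for $0 < |a| \leq A$}.
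\]

\smallskip
\noindent\emph{Step 3: passing to the limit.}
We have $\rho_n \leq \lambda * \mu_n * \kappa * \nu$, and the right-hand side tends to $\lambda * \nu$ by \eqref{return}. Take a limit point of $\rho_n$ as $n \to \infty$, and then a limit point of the resulting measures as $A \to \infty$. Since $\lambda$, $c$ and $\eps'$ do not depend on $A$, we obtain a positive measure $\rho$ with
\[
\rho \leq \lambda * \nu, \qquad \rho(\bT^N) \geq c, \qquad |\widehat{\rho}(a)| \leq \eps' \ \textrm{ for all $a \neq 0$}.
\]
The last bound is inherited by $\mu_n * \rho$, because $\Gamma^t$ permutes the non-zero frequencies. By \eqref{return}, $\mu_n * \rho \to \rho(\bT^N)\nu$, and therefore $|\widehat{\nu}(a)| \leq \eps'/c$ for all $a \neq 0$. Letting $\eps \to 0$ shows that $\nu$ is Haar measure.
\end{proof}

\subsection{End of the proof}

The first assertion of Theorem \ref{equi} is Lemma \ref{exist}. For the second, let $x$ be irrational and let $\nu$ be a limit point of $\mu_n * \delta_x$. It is stationary, so by Proposition \ref{rigidity} we only have to show that it has no atoms.

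Suppose otherwise, and let $y$ be an atom of maximal mass. The identity $\nu(\{y\}) = \sum_g \mu(g)\, \nu(\{g^{-1}y\})$ shows that the finite set of such atoms is $\Gamma$-invariant. Hence the stabilizer $\Gamma_y$ has finite index in $\Gamma$. By strong irreducibility, $\Gamma_y$ fixes no non-zero vector, so the rows of the integer matrices $g - I$, for $g \in \Gamma_y$, span $\bR^N$. Each of these rows has integral inner product with a lift of $y$ to $\bR^N$, and so this lift lies in $\bQ^N$.

Choose $k \geq 1$ with $ky = 0$. For every $t > 0$, the open set $\{z : d(kz) < t\}$ contains $y$. Applying Lemma \ref{drift} to the point $kx \neq 0$, we get
\[
\nu(\{y\}) \leq \limsup_n \mu_n\big( \{ g : d(g(kx)) < t \} \big) \leq Ct^{2\alpha}.
\]
Letting $t \to 0$ gives a contradiction. \qed

\section{Bohr sets and rational spectrum}
\label{sec:bohr}

Let $K$ be a compact, connected, metrizable abelian group, let $\tau : \bZ^N \to K$ be a homomorphism with dense image, and let $U \subset K$ be open and non-empty. The set $E = \tau^{-1}(U)$ is called an \emph{aperiodic Bohr set}, and an \emph{aperiodic Bohr$_o$-set} if $0 \in U$. In \cite{BB} the boundary of $U$ is also required to be null, which we shall not need. We now deduce the last two assertions of Theorem \ref{general} from Theorem \ref{main}, again following \cite{BB}.

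Equip $K$ with its Haar probability measure and the action $a \cdot x = x - \tau(a)$. The characters $\chi$ of $K$ form an orthonormal basis of eigenfunctions, with eigenvalues $\chi \circ \tau$. If $\chi \circ \tau$ has finite order, then so does $\chi$ by density, and then $\chi = 1$ by connectedness. The rational spectrum is therefore trivial.

Let $a_1,\ldots,a_m \in \bZ^N$ be arbitrary. By Theorem \ref{main} with $k = 1$, applied to $0,a_1,\ldots,a_m$, there are $\gamma_j \in \Gamma$ for which the open set
\begin{equation}
\label{bohr}
U \cap \bigcap_{j=1}^m \big( U - \tau(\gamma_j a_j) \big)
\end{equation}
is non-empty. It then contains a point $\tau(b)$, and this $b$ satisfies \eqref{pattern}. So one may take $k = 1$ in Theorem \ref{general}.

If $0 \in U$, choose a non-empty open set $U'$ with $U' - U' \subset U$, and use \eqref{bohr} for $U'$ with $m = 1$. For every $a \in \bZ^N$ we obtain $\gamma \in \Gamma$ with $\tau(\gamma a) \in U' - U'$. Thus $E$ meets every $\Gamma$-orbit, and $\Psi(E) = \Psi(\bZ^N)$. The proof of Theorem \ref{general} is complete. \qed

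\section{Appendix: The mean ergodic theorem}

The measure built in Lemma \ref{exist} was enough for Theorems \ref{general} and \ref{main}. The mean ergodic theorem \cite[Theorem 1.15]{BB} concerns an arbitrary generating measure. We recover it here from Theorem \ref{equi} and Furstenberg's theorem on the positivity of the Lyapunov exponent, which is not used elsewhere in this paper.

\begin{theorem}[{\cite{Fur63}; see \cite[Part A, Chapter III]{BL}}]
\label{lyap}
Let $\mu$ be a finitely supported probability measure on the real $N \times N$ matrices of determinant $\pm 1$. Suppose that the semigroup generated by its support is unbounded and preserves no finite union of proper non-zero subspaces. Then $\frac1n \int \log |gw| \, d\mu^{*n}(g)$ converges to a positive constant, uniformly over unit vectors $w$.
\end{theorem}

The groups in \cite[Theorem 1.15]{BB} are non-trivial, finitely generated and irreducible, with Zariski connected Zariski closure. They are admissible, since their finite index subgroups have the same Zariski closure.

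\begin{corollary}
Let $\Gamma$ be admissible, and let $\mu$ be a measure on $\Gamma$ whose support generates $\Gamma$ as a semigroup. Let $T$ be a unitary representation of $\bZ^N$, and let $P_{\mathrm{rat}}$ be the orthogonal projection onto the closed span of its eigenvectors with eigenvalues of finite order. For every vector $v$ and every $a \in \bZ^N$, the norm limit
\[
Q_a v = \lim_n \int T(\gamma a) v \, d\mu_n(\gamma)
\]
exists. Given $v$ and $\eps > 0$, there is $k \geq 1$ such that $\|Q_a v - P_{\mathrm{rat}} v\| < \eps$ for all $a \in k\bZ^N \setminus \{0\}$. If $T$ has no non-trivial eigenvalue of finite order, then $Q_a$ is the projection onto the invariant vectors for every $a \neq 0$.
\end{corollary}

\begin{proof}
We may assume that $a \neq 0$. By Theorem \ref{lyap}, the image of $\mu$ under transposition is an expanding measure on $\Gamma^t$. By Theorem \ref{equi}, the limit
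\[
\varphi_a(x) = \lim_n \int e(\langle \gamma a, x \rangle) \, d\mu_n(\gamma)
\]
exists and is zero for irrational $x$. It also exists for rational $x$, as a Ces\`aro limit for a finite Markov chain. The spectral theorem and dominated convergence show that $Q_a v$ exists. If $a \in k\bZ^N$, then $\varphi_a = 1$ on $\{x : kx = 0\}$, and so
\[
\|Q_a v - P_{\mathrm{rat}} v\|^2 \leq 4\, \sigma\big( \{ x \textrm{ rational} : kx \neq 0 \} \big),
\]
where $\sigma$ is the spectral measure of $v$. The remaining assertions follow by choosing $k$ as in Subsection \ref{sub:spectral}.
\end{proof}

\end{document}
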